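# Traveling nonlinear localized modes in infinite square, honeycomb and cubic electrical lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a uniformly driven lattice of identical varactor cells with block capacitors can carry a one-peak discrete breather forever. The result holds for the full circuit equations on the infinite *square* and *honeycomb* lattices, and on cubic lattices of every dimension. In a regime of weak coupling and weak damping, an open set of initial data produces an exponentially localized peak that hops along a lattice axis or, on the honeycomb, along a zigzag chain. The motion survives small component tolerances, and its speed is asymptotically inversely proportional to the block capacitance. We compute the margin by which the breather selects its next node. We also obtain *exact* traveling breathers that advance once every $N$ driving periods, for every large $N$.

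*Introduction.* Discrete breathers, or intrinsic localized modes, occur in a wide range of nonlinear lattices [1]. The existence of stationary ones follows by continuation from the uncoupled limit, in both conservative and dissipative networks [2,3]. Moving ones are harder to construct, because nothing moves in that limit. They have been computed as attractors of dissipative chains [4,5], and two-dimensional mobility has been studied numerically in conservative arrays [6]. Exact moving pulses can also be obtained by designing the equations around a prescribed profile [7].

Electrical lattices provide direct experimental evidence. In a chain, block capacitors set breathers in motion, an effect attributed to a self-induced distortion [8]. English *et al.* [9] then generated stationary and hopping breathers in $6\times6$ square and honeycomb circuits and reproduced them in simulations. Their moving breathers were erratic and sensitive to defects, and avoided the node just vacated because of its residual charge. They listed mobility in infinite lattices and the extension to three dimensions as open problems.

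Here we address both problems rigorously. The main obstacle is that a peak has several fresh neighbors, and it stays localized only if exactly one of them takes over at every hop. We show that the wake of the breather makes this choice. To our knowledge, perpetual localized motion has not been proved before for these circuits. The roles of the stored charge come from Refs. [8,9]. The hop itself is a rebound after inhibition, as in the one-dimensional neuronal "lurching waves" of Ref. [10].

*Theoretical setup.* Let $V_n$, $U_n$ and $I_n$ be the diode voltage, node voltage and net inductor current of cell $n$. The model of Ref. [9], with an optional dc offset $V_b$, is

$$
\begin{aligned}
\frac{dI_n}{dt}&=\frac1{L_1}\sum_{k\sim n}(U_k-U_n)-\frac{U_n}{L_2},\\
C(V_n)\frac{dV_n}{dt}&=I_n-\frac{U_n}{R_l}-I_D(V_n)+\frac{V_b+V_d\cos\omega t-V_n}{R},\\
C_f\frac{d(U_n-V_n)}{dt}&=I_n-\frac{U_n}{R_l}.
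\end{aligned}\tag{1}
$$

We take $C$ and $I_D$ smooth near an operating point $V_0$ and write $C(V_0+v)=C_*(1+c_1v+c_2v^2+\dots)$, with $C_*>0$. Our assumption on the diode is that, at $V_0$,

$$
I_D'>0,\qquad 0<8K:=c_2-\tfrac23c_1^2<c_1I_D''/I_D'. \tag{2}
$$

Thus the resonance softens with amplitude, while rectification stiffens it. We choose $R$ and $V_b$ so that

$$G:=I_D'+1/R=c_1I_D''/(8K),\qquad V_b=V_0+RI_D(V_0).$$

The junction laws $C=C_*(1+V/\Phi)^{-M}$ and $I_D=I_s(1-e^{-V/V_T})$ satisfy (2), with $V_0=V_b=0$, whenever $0<M<3$ and $\Phi>V_T/2$. The NTE 618 fit of Ref. [11] violates (2) at zero bias. It satisfies (2) at $V_0=-0.30$ V, where the last inequality reads approximately $91<181$ in V$^{-2}$.

For any fixed $R_l$ and small $\varepsilon$, set

$$
\omega=\frac{G+1/R_l}{2\varepsilon^2C_*},\quad \frac1{L_1}=2\varepsilon^2\kappa\omega^2C_*,\quad
\frac1{L_2}+\frac{\deg}{L_1}=(1+2\varepsilon^2\delta)\omega^2C_*,\quad V_d=\frac{2\varepsilon^3F\omega C_*R}{\sqrt K},
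$$

where $\deg$ is the number of neighbors. Let $C_f\ge C_*/\varepsilon^3$. The fast and slow times are $\tau=\varepsilon^2\omega t$ and $s=Gt/C_f=\eta\tau$, so that $\eta\le2\varepsilon^3$.

Put $v=V-V_0$, $q=C_*^{-1}\int_{V_0}^VC$, $W=U-v-C_*q/C_f$ and $\psi=q+iI/(\omega C_*)$. Then $v=q+\alpha_2q^2+\alpha_3q^3+\dots$, with $\alpha_2=-c_1/2$ and $\alpha_3=c_1^2/2-c_2/3$. For $\psi=O(\varepsilon)$ and $W=O(\varepsilon^2)$, Eq. (1) becomes

$$
\begin{aligned}
\frac1\omega\frac{d\psi}{dt}&=-i(\psi+W+\alpha_2q^2+\alpha_3q^3)-2\varepsilon^2\Big[(1+i\delta)q-i\kappa\sum_{k\sim n} q_k-\frac{\varepsilon F}{\sqrt K}\cos\omega t\Big]+O(\varepsilon^4),\\
\frac{dW}{ds}&=v+\frac{I_D''}{2G}v^2-\frac{V_d}{RG}\cos\omega t+O(\varepsilon^3).
\end{aligned}
$$

Write $\psi=\varepsilon K^{-1/2}Ae^{-i\omega t}$ and $z=\delta-\alpha_2W/\varepsilon^2$. Remove the oscillating terms by the near-identity transformations of second-order averaging [12], first in $A$ and then in $z$.

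The anharmonic frequency shift is $-\alpha_2W+(3\alpha_3/8-5\alpha_2^2/12)|\psi|^2=-\alpha_2W-K|\psi|^2$. To leading order, the means of $v$ and $v^2$ are $-W$ and $|\psi|^2/2$. In the new variables, therefore,

$$
\begin{aligned}
\frac{dA_n}{d\tau}&=-\big[1+i(z_n-|A_n|^2)\big]A_n+F_n+e_n,\qquad F_n=F+i\kappa\sum_{k\sim n}A_k,\\
\frac{dz_n}{d\tau}&=\eta\,\big(\delta+|A_n|^2-z_n+\tilde e_n\big).
\end{aligned}\tag{3}
$$

This is an exact rewriting of (1) on $|A_n|,|z_n|\le10$. The remainders $e,\tilde e$ have the driving period and respect the lattice symmetries. They and their Lipschitz constants are $O(\varepsilon)$, uniformly in $C_f$. The transformations have finite range, so the Lipschitz bounds also hold with fixed exponential spatial weights. We set $e=\tilde e=0$ until Step 5 below.

Consider one uncoupled cell with $z$ frozen. Its equilibria are $A=F/(1+iy)$, where $y=z-|A|^2$ solves

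$$z=Z(y):=H(y,F^2),\qquad H(y,P)=y+\frac{P}{1+y^2}.$$

Take $F^2=(1+\lambda^2)^2/(2\lambda)$, with $\lambda=1$ on the honeycomb and a fixed $\lambda$ slightly above $1$ on $\mathbb Z^D$. Then $Z'$ has exactly two zeros, $u<\lambda$. The linearization has trace $-2$ and determinant $(1+y^2)Z'(y)$. Hence there is a *high*-amplitude branch of sinks, $y<u$, and a *low* one, $y>\lambda$.

At a fold $y\in\{u,\lambda\}$, the only other equilibrium is the sink $\hat y=(1-y^2)/(2y)$. The planar flow is bounded and has divergence $-2$, so it has no cycles or homoclinic loops. By the Poincaré–Bendixson theorem, the outgoing separatrix of the fold ends at $\hat y$.

Along either branch the slow motion is $Z'(y)\dot y=\delta-y$, where dots denote $d/ds$. For $\delta=\lambda$, the residence and recovery times are

$$T=\int_{\hat\lambda}^u\frac{Z'(y)}{\lambda-y}\,dy,\qquad T_r=\int_\lambda^{\hat u}\frac{Z'(y)}{y-\lambda}\,dy.$$

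The *age* of a recovering cell is the time this flow needs to reach its $y$ from $\hat u$.

For $\lambda=1$ we have $Z'/(y-1)=h/(1+y^2)^2$, where $h=y^3+y^2+3y-1$. A primitive is $\frac12\ln(1+y^2)-(1+y)/(1+y^2)$. Thus $u\approx0.2956$, $\hat u\approx1.544$, $T\approx0.150$ and $T_r\approx0.511$. With $\varphi(y)=y/(1+y^2)$, it follows that for $\lambda$ near $1$

$$3.3\,T<T_r<3.5\,T,\qquad \varphi(\hat u)>\varphi(u),\qquad\varphi(\hat\lambda)<\varphi(\lambda).\tag{4}$$

We put the background close to the fold, at $\delta=\lambda+\theta\sqrt\kappa$, where

$$\theta\in[\theta_0/2,2\theta_0],\qquad \theta_0^2=\frac{4F^2[\varphi(\hat u)-\varphi(u)]}{(1+\lambda^2)Z''(\lambda)}.$$

From now on, asymptotic symbols refer to $\kappa\to0$, and $c,C$ are positive constants independent of $\kappa$. The notation $\asymp$ means comparable up to such constants. Norms are suprema over the lattice.

For frozen $z$, the lattice equilibria are parametrized by sequences $y$. One solves the linear system $(1+iy_n)A_n=F_n$ and obtains

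$$z_n=H(y_n,P_n),\qquad P_n:=|F_n|^2=F^2+2\kappa F^2\sum_{k\sim n}\varphi(y_k)+O(\kappa^2).\tag{5}$$

The remainder bound also holds for derivatives in $y$. We call $m_n=H_y(y_n,P_n)=Z'(y_n)+O(\kappa)$ the *slope* of cell $n$. In the background it is asymptotic to $m_*=Z''(\lambda)\theta\sqrt\kappa$.

We need two facts about a cell with drive $\tilde F+J(\tau)$, where $\tilde F$ is a constant near $F$. First, near a fold the center-manifold reduction theorem [13] gives coordinates $(p,p^\perp)$, of any finite smoothness in the state and parameters, in which the unforced center equation does not involve $p^\perp$. After translating and scaling $p$,

$$\frac{dp}{d\tau}=\beta(p)(\mu+p^2)+\Pi J,\qquad \frac{d|p^\perp|}{d\tau}\le-|p^\perp|+C|J|,\qquad\beta\asymp1.\tag{6}$$

At the low fold, $\mu=z_\lambda(|\tilde F|^2)-z$, where $z_\lambda(P)$ is the local minimum value of $H(\cdot,P)$. Increasing $p$ corresponds there to decreasing $y$. The real-linear functional $\Pi$ depends smoothly on the state. At this fold it is a positive multiple of $\operatorname{Re}$, because $J$ changes $|F|^2$ by $2F\operatorname{Re}J$ to first order.

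Second, if $A^\bullet$ is a sink of slope $m$ for $J=0$, then

$$|A(\tau)-A^\bullet|\le Ce^{-cm\tau}|A(0)-A^\bullet|+C\int_0^\tau e^{-cm(\tau-\tau')}|J|\,d\tau'.\tag{7}$$

For $m\asymp1$ this holds in a fixed neighborhood of the sink. Near a fold it follows from (6), by factoring $\mu+p^2$, as long as $p\le\frac12\sqrt{|\mu|}$. Using (7) in the norm $\sup_n\sqrt{m_n}\,|A_n-A_n^\bullet|$ gives exponential convergence to a lattice equilibrium whenever

$$\kappa/\sqrt{m_nm_k}=o(1)\quad\text{on every edge }n\sim k.\tag{8}$$

*Results on traveling discrete breathers in square, honeycomb and cubic lattices.* On $\mathbb Z^D$, $D\ge2$, let $S$ be the unit translation along an axis. On the honeycomb, let $S$ be the glide reflection that advances a zigzag chain by one node. Write $x_j=S^jx_0$ for the nodes of this axis or chain, and $X_n=(I_n,V_n,U_n)$.

**Theorem.** *Assume (2). For each sufficiently small $\kappa$ there is a $\theta$ such that, for all sufficiently small $\varepsilon$, Eq. (1) has the following properties.*

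*(i) For every $C_f\ge C_*/\varepsilon^3$, a nonempty open set of bounded initial data gives solutions that hop along $x_1,x_2,\dots$ forever. More precisely, there are times $t_j$ with $t_{j+1}-t_j$ within 1% of $TC_f/G$. During at least 99% of $[t_j,t_{j+1}]$, the amplitude $|A_{x_j}|$ exceeds $1.3$ times that of every other node. Throughout this interval,*

$$|X_n(t)-X^{\rm bg}(t)|\le{\rm const}\cdot\big(e^{-\operatorname{dist}(n,x_j)}+e^{-Gt/C_f}\big),\tag{9}$$

*where $X^{\rm bg}$ is a spatially uniform solution with the driving period.*

*(ii) The route, timing and amplitude contrast in (i) persist under all sufficiently small, node-dependent changes of the component values.*

*(iii) For every large integer $N$ there are a $C_f$ and a solution as in (i) with $X_{Sn}(t+2\pi N/\omega)=X_n(t)$ for all $n$ and $t$. It obeys (9) without the last term.*

*(iv) For $C_f$ as in (i), $X^{\rm bg}$ is the only solution with the driving period in the domain of (3). Thus no stationary breather of that period and comparable size coexists with the moving one.*

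The 1% can be replaced by any positive tolerance. Steps 1–4 construct an attracting cycle in the limit $\eta=0$, and Step 5 transfers it to the circuit.

**Step 1: residence on a node.** Call an equilibrium *admissible* if one cell $d$ is high and all others are low with $m_n\ge c\sqrt\kappa$. Just after a hop we also allow mutually nonadjacent *marginal* cells. These need only satisfy $m_n\ge c\kappa^{3/4}$ on $\mathbb Z^D$, or $m_n\ge c\kappa$ on the honeycomb.

On the honeycomb $\varphi'(\lambda)=0$, so $|\varphi'(y_k)|\le C(m_k+\kappa)$ for low cells. In both geometries, (5) therefore gives

$$|dP_n|\le C\kappa\sup_k(|\varphi'(y_k)|+\kappa)|dy_k|\le C\kappa^{1/4}\sup_{k\ne d}|m_k\,dy_k|+C\kappa|dy_d|.\tag{10}$$

The slow flow is $\dot z_n=\delta-y_n$. Use $r=y_d$ as the independent variable, with primes on $y,z,P,s$ denoting $d/dr$:

$$m_ny_n'+\frac{P_n'}{1+y_n^2}=(\delta-y_n)s',\qquad y_d'=1.\tag{11}$$

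By (10), this system determines $s'$ and $y'$ uniquely. Since $|\delta-y_k|\le C(m_k+\sqrt\kappa)$ for $k\neq d$, it gives $\|P'\|=O(\kappa^{3/4})$. Without marginal cells it gives $\|P'\|=O(\kappa)$.

Let $r_0$ be the value an isolated high cell reaches from $\hat\lambda$ in time $3T/4$. For $r\le r_0$ we have $s'\asymp1$ and $m_n\dot y_n=\delta-y_n+O(\kappa^{3/4})$. Each low cell therefore moves toward $\delta$ until it is within $O(\kappa^{3/4})$ of it, and then stays there. Marginal slopes increase, and reach order $\sqrt\kappa$ in time $O(\sqrt\kappa)$. Hence admissibility is preserved. Cells away from the folds follow the isolated flow up to $o(1)$.

Define a box $\mathcal K$ of states with $d=x_0$ and $y_d=r_0$ by two conditions:

- The three *wake* cells $x_{-j}$, $j=1,2,3$, have ages within $jT/100$ of $(j-\frac14)T$.
- All other low cells are *resting*, meaning $|y_n-\delta|\le\kappa^{2/3}$.

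Starting from $\mathcal K$, we have $s'=[Z'(r)+O(\kappa)]/(\delta-r)$. Its first zero, $r=u+O(\kappa)$, is the *release* point, and we mark quantities there by a superscript $-$. Differentiating (11) gives $y''=O(\kappa^{-1/2})$, and then $s''=Z''(u)/(\delta-u)+o(1)<0$ at release. The zero is therefore simple. By (4), the three wake cells are still bounded away from the fold.

Resting cells obey $m_ny_n'=(\delta-y_n)s'+O(\kappa)$. For $r\le u-\kappa^{1/4}$ we have $s'\ge c\kappa^{1/4}$, so they relax to

$$y_n-\delta=O(\kappa^{3/4}).\tag{12}$$

On the remaining interval $|y_n-\delta|'\le C\sqrt\kappa$, so (12) holds up to release.

All these equilibria are exponentially stable for frozen $z$ before release. For $r\le u-\kappa^{3/4}$ this follows from (8). For larger $r$, the linearization is an $O(\kappa)$ perturbation of its diagonal blocks, whose spectral gap is of order $\sqrt\kappa$. It thus has one simple real eigenvalue near zero, with spectral projection $O(\sqrt\kappa)$-close to that of cell $d$. On the complement, solutions decay as $Ce^{-c\sqrt\kappa\tau}$. By (11), the eigenvalue vanishes exactly when $s'=0$, so it is negative until release.

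**Step 2: selection of the next node.** The *candidates* are the neighbors of $d$ other than $x_{-1}$. Write $w=x_1$, and let $l$ be any other candidate.

Define a reference state $A^\circ$ as follows. Every noncandidate, including $d$, sits at the low sink for its detuning $z_n^-$ and drive $F_n^\circ$. Every candidate sits at the low fold for its drive $F_n^\circ$. Iterating these conditions is a contraction with factor $O(\sqrt\kappa)$.

Let $\Delta$ denote the change from $A^-$ to $A^\circ$. Then $y_d^\circ=\hat u+O(\kappa)$, candidates have $\Delta y=-\theta\sqrt\kappa+O(\kappa^{3/4})$, and all other cells change by $O(\kappa)$. By (5), the fold parameter of a candidate is

$$\mu_n:=z_\lambda(P_n^\circ)-z_n^-=\tfrac12Z''(\lambda)(\theta_0^2-\theta^2)\kappa+o(\kappa).\tag{13}$$

The candidates tie at this order. We claim that, uniformly in $\mathcal K$ and $\theta$,

$$4\gamma g\le\mu_w-\mu_l\le Cg,\qquad g=\begin{cases}\kappa^2&\text{on }\mathbb Z^D,\\ \kappa^{7/2}&\text{on the honeycomb},\end{cases}\tag{14}$$

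for some constant $\gamma>0$. Write $[y]_l=y_l-y_w$, and likewise for other quantities. The mean value theorem gives, up to a factor $1+o(1)$ in each term,

$$\mu_w-\mu_l=m_*[y^-]_l-\frac{2\lambda\theta\sqrt\kappa}{(1+\lambda^2)^2}[P^-]_l-\frac{\Delta[P]_l}{1+\lambda^2}.\tag{15}$$

To evaluate this, work on a slow-time window of length of order $\kappa^{1/4}$ ending at release. Let $\langle\kappa^\alpha\rangle$ stand for a quantity equal there to $\kappa^\alpha$ times a bounded constant, plus $o(\kappa^\alpha)$. We use the following rule for a bounded function $\upsilon$, with $m=m_*(1+o(1))$:

$$
\frac{d}{ds}(m\upsilon+Q_1+Q_2)=-\upsilon,\quad \dot Q_1=\langle\kappa^\alpha\rangle,\quad Q_2=o(\kappa^{\alpha+1/2})
\ \Longrightarrow\ \upsilon=-\dot Q_1+o(\kappa^\alpha).\tag{16}
$$

Indeed, $E=m\upsilon+Q_2$ obeys $m\dot E=-E+Q_2-m\dot Q_1$. On the second half of the window, $E$ is therefore an average of $Q_2-m\dot Q_1$, up to an exponentially small error. Constants may be dropped from $Q_2$. We use the rule finitely many times, halving the window each time.

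Every $y_n$ varies by $o(1)$ on the window. By (5), each wake cell agrees to $o(\kappa)$ with a solution of $Z'(Y)\dot Y=\delta-Y$.

For a resting noncandidate, apply (16) to $\upsilon=y_n-\delta$, putting the contribution of its wake neighbors to (5) into $Q_1$. By (12), this gives $y_n-\delta=\langle\kappa\rangle$. The contribution of $d$ cancels in $F_l-F_w$, so $[P]_l=\langle\kappa^2\rangle$. Applying (16) to $[y]_l$ then yields

$$[y]_l=o(\kappa^{3/2}).\tag{17}$$

*The lattices $\mathbb Z^D$.* The first two terms of (15) are now $o(\kappa^2)$. Put $\sigma=2F^2\varphi'(\lambda)/(1+\lambda^2)<0$. For a resting cell adjacent to $\nu_n$ candidates, $\Delta z_n=0$ and (5) give

$$\Delta y_n=\kappa\sigma\nu_n/Z''(\lambda)+o(\kappa).$$

The sum of $\nu_n$ over the resting neighbors of $w$ is $4D-3$. For $l$ it is $4D-4$, since one of its corner neighbors touches $x_{-1}$ in place of a second candidate. Therefore

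$$\mu_w-\mu_l=\frac{\sigma^2}{Z''(\lambda)}\kappa^2+o(\kappa^2).\tag{18}$$

*The honeycomb.* Let $n\mapsto\bar n$ be the reflection in the line through $x_{-1}$ and $d$. Put $[A]_n=A_n-A_{\bar n}$, and likewise for other quantities. This extends the previous notation, because $\bar l=w$.

Label the hexagon through $x_{-2},x_{-1},d$ as $(x_{-2},x_{-1},d,l,f,a)$, and let $\tilde f$ be the third neighbor of $l$. Let $Y(s)$ be the approximation to $y_{x_{-2}}$ introduced above. Put $\rho=1/(1+i\delta)$ and $\Gamma=2F^2\varphi(Y)/(1+\delta^2)$. We follow the asymmetry along $x_{-2},a,f,l$ using

$$(1+iy_n)[A]_n=i\kappa\sum_{k\sim n}[A]_k-iA_{\bar n}[y]_n.\tag{19}$$

Since $\varphi'(1)=0$, a resting neighbor contributes a constant plus $O(\kappa^{9/4})$ to (5). By (16), a resting cell with only resting neighbors has $y_n-\delta=o(\kappa^{3/2})$.

For cell $a$, apply (16) with $\upsilon=y_a-\delta+\kappa\dot\Gamma$ and $Q_1=-\kappa Z'(\delta)\dot\Gamma$. This gives $[y]_a=-\kappa\dot\Gamma+\langle\kappa^{3/2}\rangle$, and hence

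$$[A]_a=i\kappa F\rho\Big(\frac1{1+iY}-\rho+\rho\dot\Gamma\Big)+\langle\kappa^{3/2}\rangle.$$

At every other neighbor of $f$ or $\tilde f$, these estimates, (17) and (19) give $[A]=o(\kappa^{3/2})$. Rule (16) then shows that $[y]_f$ and $[y]_{\tilde f}$ are $\langle\kappa^2\rangle$. Consequently

$$[A]_f+[A]_{\tilde f}=i\kappa\rho[A]_a-iF\rho^2\big([y]_f+[y]_{\tilde f}\big)+o(\kappa^{5/2}).$$

Because $\operatorname{Re}\rho^2=O(\sqrt\kappa)$,

$$[P]_l=-2\kappa F\operatorname{Im}\big([A]_f+[A]_{\tilde f}\big)+O(\kappa^4)=-2\kappa^3\Psi_\delta(Y)+\langle\kappa^{7/2}\rangle,\tag{20}$$

where $\Psi_\delta$ is smooth in $Y$ and $\delta$. At $\delta=1$ we have $i\rho^2=\frac12$, $\operatorname{Re}(i\rho^3)=\frac14$ and $\dot Y=-(1+Y^2)^2/h(Y)$. Therefore

$$\Psi:=\Psi_1=\frac1{1+Y^2}-\frac12+\frac{Y^2-1}{h}=-\frac{(Y-1)(Y^2-1)(Y^2+3)}{2(1+Y^2)h}.$$

A last use of (16) gives $[y]_l=\kappa^3\dot\Psi+o(\kappa^3)$.

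Next we show that $\Delta[P]_l$ is negligible. Candidates have $\operatorname{Im}\Delta A=O(\kappa)$. Hence $\Delta P=O(\kappa^2)$ and $\Delta A=O(\kappa^{3/2})$ at distance at least two from $d$, and then $\Delta A=O(\kappa^2)$ at distance three. Since $A_l^\circ$ is a smooth function of $F_l^\circ$, we also have $\Delta[A]_l=O(\kappa^{5/2})$.

Thus $\Delta[F]_n$ and $\Delta[P]_n$ are $O(\kappa^3)$ for $n=f,\tilde f$. Subtract the relations $\Delta y=-\Delta P\,\overline{H_P}/\overline{H_y}$ at $n$ and $\bar n$, where the bars denote mean values. These mean values differ by $O(\kappa^2+|\Delta[y]_n|)$, so $\Delta[y]_n=O(\kappa^{5/2})$. Using $\varphi'(1)=0$ again gives $\operatorname{Im}\Delta[A]_n=O(\kappa^3)$. The first equality in (20) now shows that $\Delta[P]_l=O(\kappa^4)$.

Since $Z''(1)=1$, Eq. (15) becomes

$$\mu_w-\mu_l=\theta\kappa^{7/2}\big(\dot\Psi+\Psi+o(1)\big).\tag{21}$$

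Differentiation gives $\dot\Psi=(Y-1)h_1/h^3$, where

$$
\begin{aligned}
h_1&=Y^7+3Y^6+3Y^5+17Y^4+11Y^3+25Y^2+Y+3\\
&=Yh^2+Y^4(Y^2-4Y+13)+4Y^3+31Y^2+3>Yh^2.
\end{aligned}
$$

Hence $\dot\Psi+\Psi>(Y-1)(1+Y-Y^2)/h>0$ for $1<Y\le\hat u<1.6$. As $Y$ stays away from $1$, this proves (14).

**Step 3: the hop.** Freeze $z$ and suppose that

$$\gamma g\le\mu_w\le3\gamma g,\qquad\text{so that}\quad-\mu_l\asymp g.\tag{22}$$

We first construct the destination $A^+$. Start from $A^\circ$ with $A_w$ replaced by $F/(1+i\hat\lambda)$. Repeatedly move each cell to the sink for its current drive, choosing the high sink only at $w$. We compare the result with $A^\circ$.

By (4), $P_n$ falls by an amount $\asymp\kappa$ at the neighbors of $w$. At the resting ones, $y_n$ therefore rises by $\asymp\sqrt\kappa$. All other noncandidates move by $O(\kappa)$.

On $\mathbb Z^D$, each $l$ touches one resting neighbor of $w$. Since $\varphi'(\lambda)<0$, $P_l$ falls by $\asymp\kappa^{3/2}$.

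On the honeycomb, $f$ and $\tilde f$ move by only $O(\kappa^{3/2})$. The drive of $d$ changes by $\kappa F(i-1)/2+o(\kappa)$, so

$$\operatorname{Im}(A_d^+-A_d^\circ)=\frac{\kappa F}{1+\hat u^2}\Big[\frac{1+\hat u}2-\frac{2\varphi'(\hat u)}{Z'(\hat u)}\Big]+o(\kappa).\tag{23}$$

The bracket is positive because $\hat u>1$. Thus $P_l$ falls by $\asymp\kappa^2$.

It follows that $m_l\asymp\kappa^{3/4}$ or $m_l\asymp\kappa$, respectively. These bounds reproduce themselves under the iteration, which contracts by (8). Its limit $A^+$ is admissible with peak $w$, and depends smoothly on $z$.

Now let $z=z^-$. Consider an orbit that starts with $p_d\asymp\kappa$ and $p_d^\perp=O(\kappa^{3/2})$ at the high fold, and with all other cells within $O(\kappa^{3/2})$ of $A^-$. We show that it converges to $A^+$, uniformly in such data. Put $\Lambda=\ln(1/\kappa)$ and fix a small constant $p_0$.

*Collapse.* Use (6) and (7) with reference drives $F_n^-$. At release, (11) gives $m_d=O(\kappa^{3/2})$, so $\mu_d=O(\kappa^3)$. While $p_d$ increases, (7) keeps the other cells within $C\sqrt\kappa\,p_d$ of $A^-$. Their feedback on $d$ is $O(\kappa^{3/2}p_d)=o(p_d^2)$, so $p_d$ increases all the way to $p_0$.

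Cell $d$ then follows the separatrix. After a further time $O(\Lambda)$ it is within $O(\kappa)$ of $A_d^\circ$. Call this time $\tau_1$. By (7), all noncandidates are then within $O(\kappa)$ of $A^\circ$, while candidates have $-p_n\asymp\sqrt\kappa$ and $p_n^\perp=O(\kappa)$.

*Race.* Switch to reference drives $F_n^\circ$, so that $J_n=i\kappa\sum_{k\sim n}(A_k-A_k^\circ)$. All integrals below start at $\tau_1$. Assume provisionally that

$$\int|\Pi J_n|\,d\tau\le\sqrt g/\Lambda\quad\text{for all candidates}.\tag{24}$$

Apply scalar comparison to $\tilde p_n=p_n-\int\Pi J_n$. By (22), $d\tilde p_w/d\tau\asymp g+\tilde p_w^2$, so $p_w$ reaches $p_0$ at a time $\tau_2$ with $\tau_2-\tau_1\asymp g^{-1/2}$. Meanwhile

$$c\sqrt g\le-p_l\le C\big[\sqrt g+(\tau-\tau_1+\kappa^{-1/2})^{-1}\big].$$

Thus $\int|p_n|=O(\Lambda)$ for every candidate, up to $\tau_2$.

Let $b_n=\int|A_n-A_n^\circ|$ and $b=\sup b_n$. Equations (6) and (7) give $\int|p_n^\perp|\le C\kappa(1+b)$. For noncandidates they also give

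$$m_nb_n+|A_n-A_n^\circ|\le C\kappa(1+b).$$

Hence $b=O(\Lambda)$. On $\mathbb Z^D$, the integral in (24) is therefore $O(\kappa^{3/2}\Lambda)$.

On the honeycomb, a resting neighbor $k$ has $\operatorname{Im}(A_k-A_k^\circ)=O(|p_k^\perp|+\sqrt\kappa|A_k-A_k^\circ|)$, again because $\varphi'(1)=0$. Moreover, $\Pi$ differs from its value at the fold by $O(|p_n|+|p_n^\perp|+\kappa)$, and $b_d=O(\kappa\Lambda)$. The integral in (24) is therefore $O(\kappa^2\Lambda^2)$.

Both bounds are $o(\sqrt g/\Lambda)$. By continuity, (24) holds up to $\tau_2$.

*Settling.* Cell $w$ follows its separatrix, and from a time $\tau_3=\tau_2+O(\Lambda)$ onward it stays within $O(\kappa)$ of $F/(1+i\hat\lambda)$. Assume provisionally that $-\kappa^{2/3}\le p_l\le0$.

The resting neighbors of $w$ receive $J_n=O(\kappa)$, with $\Pi J_n\le-c\kappa$ after $\tau_3$. By (6), for $\tau\ge\tau_3$,

$$-C\sqrt\kappa\le p_n-p_n^\circ\le C\kappa\Lambda-c\min\{\kappa(\tau-\tau_3),\sqrt\kappa\}.$$

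By (7), the remaining noncandidates stay within $O(\kappa\Lambda)$ of $A^\circ$.

On $\mathbb Z^D$, let $n$ be the resting neighbor shared by $l$ and $w$. Then $\Pi J_l=\kappa(c+o(1))(p_n-p_n^\circ)+O(\kappa^2\Lambda)$.

On the honeycomb, the neighbors of $f$ and $\tilde f$ have been within $O(\kappa^{2/3})$ of $A^\circ$ since time $\tau_2-\kappa^{-2/3}$. By (7), $f$ and $\tilde f$ deviate by only $O(\kappa^{7/6})$. The sign of $\Pi J_l$ is thus set by $d$, which relaxes to (23).

In both cases, $\Pi J_l<0$ after a time $\tau_2+O(\Lambda)$. Until then its integral is $O(\kappa^2\Lambda^2)=o(\sqrt g)$. Also $|J_l|\le C\kappa^{3/2}$ throughout. Hence $-C\kappa^{3/4}\le p_l\le-c\sqrt g$ for all later times, which confirms the provisional assumption.

Finally, changing the reference drive to $F_n^+$ shifts $p_n$ by $O((m_n^+)^2)$. So (7) applies about $A^+$, and (8) gives convergence.

**Step 4: the return map.** Given a state in $\mathcal K$, perform these operations:

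1. Flow to release.
2. Add a common constant to the candidates' $z_n$ so that $\mu_w=2\gamma g$.
3. Pass to $A^+$ and flow until $y_w=r_0$.
4. Relabel the lattice by $S^{-1}$.

The shift in the second operation is auxiliary, and we shall tune it to zero. It leaves $A^\circ$ and (14) unchanged.

The cycle takes slow time $T+o(1)$. By (4), the oldest wake cell has recovered by its end. Step 1 therefore shows that the cycle defines a smooth map $\mathcal R_\theta:\mathcal K\to\mathcal K$.

To estimate its derivative, let $\zeta,\upsilon,\varsigma$ be the variations of $z,y,s$ at fixed $r$. Then $\xi=\zeta-(\delta-y)\varsigma$ is the variation of $z$ at fixed $s$, and it obeys $\xi'=-s'\upsilon+y'\varsigma$. Let $\mathcal N$ be the supremum of $\|\xi\|+|\varsigma|$ along one slow segment. Equations (10) and (11) give

$$
\begin{gathered}
\zeta_d=O(\kappa^{1/4}\mathcal N),\qquad \xi_d'=\varsigma=\frac{\zeta_d-\xi_d}{\delta-r},\\
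m_n\xi_n'=-s'\big[\xi_n+O(\kappa^{1/4}\mathcal N)\big]+O(\|P'\|\mathcal N)\qquad(n\ne d).
\end{gathered}
$$

For $r\le r_0$, the last term can be absorbed into the bracket. For $r\ge r_0$, we have $\|P'\|/m_n=O(\sqrt\kappa)$. Integrating from the initial value $\xi^{\rm in}$ gives

$$|\xi_d|+|\varsigma|\le C|\xi_d^{\rm in}|+C\kappa^{1/4}\mathcal N,\qquad|\xi_n|\le|\xi_n^{\rm in}|e^{-\int ds/m_n}+C\kappa^{1/4}\mathcal N.\tag{25}$$

In particular, $\mathcal N\le C\|\xi^{\rm in}\|$.

Take an initial variation with $\|\zeta\|=1$. At release $z'=0$, so the variation of the release value of $r$ does not contribute. By (25), the variation of $z^-$ is $O(\kappa^{1/4})$ outside the wake. The auxiliary shift preserves this, since $P_w^\circ$ varies by $O(\sqrt\kappa)$.

Restart the clock and apply (25) with peak $w$. The exponential factor erases the variation of the oldest wake cell. After relabeling,

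$$|\zeta^{\rm new}_{x_{-j-1}}|\le|\zeta_{x_{-j}}|+C\kappa^{1/4}\quad(j=1,2),\qquad|\zeta_n^{\rm new}|\le C\kappa^{1/4}\quad\text{otherwise}.\tag{26}$$

So $\mathcal R_\theta^3$ has derivative $O(\kappa^{1/4})$. On the convex box $\mathcal K$, $\|\zeta\|$ is uniformly equivalent to the fixed norm of $\upsilon$ with weight $\sqrt\kappa$ on resting cells and weight $1$ on the wake. Hence $\mathcal R_\theta$ has a unique fixed point, which is continuous in $\theta$.

By (13), the auxiliary shift at this fixed point has opposite signs at $\theta_0/2$ and $2\theta_0$. We fix a $\theta$ at which it vanishes. Near the fixed point, (22) then holds without any shift, and so does (26).

Replace the section $y_d=r_0$ by the hyperplane $z_d=\text{const}$ through the fixed point. This changes (26) only by $O(\kappa^{1/4})$. In this hyperplane, take a small box $\mathcal B$ about the fixed point, with half-widths $4\varrho$ at $x_{-2}$, $16\varrho$ at $x_{-3}$ and $\varrho$ elsewhere. The unshifted return map sends $\mathcal B$ into the concentric box of half the size.

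**Step 5: return to the circuit.** Keep $\kappa$ and $\theta$ fixed, and restore $\eta>0$ and the remainders. Let $\mathcal U$ be the product of $\mathcal B$ with a small closed ball in $A$ about the fixed point. Take $\varrho$ much smaller than the radius of that ball.

We use Tikhonov's theorem [14]. It says that a compact slow arc of uniformly exponentially stable frozen equilibria is followed, after an initial layer, with an error that vanishes with $\eta$ and with the size of any added forcing. Its variation-of-constants proof applies unchanged to bounded sequences. Thus, for any $\chi>0$ and small enough $\varepsilon$, every solution starting in $\mathcal U$ comes within $\chi$ of its release point. We may also assume $\|e\|,\|\tilde e\|\le\chi$ and $\eta\le\chi^2$.

Set $s=0$ at that moment. Write $A-A^-=p\,\mathbf n+B$, where $\mathbf n$ is the null vector from Step 1, oriented toward escape, and $B$ lies in the stable complement. The spectral projection is close to that of cell $d$, and $\dot z_d=\delta-u+o(1)>0$. Hence, while $|p|,\|B\|\le\kappa$ and $s$ is small,

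$$\|B\|\le C\kappa^{-1/2}\big(\max_{\rm past}p^2+s+\chi\big),\qquad \frac{dp}{d\tau}\ge c(p^2+s)-C\kappa\|B\|-C\chi.$$

Whenever $|p|$ attains a new maximum above $C\sqrt\chi$, these inequalities give $dp/d\tau>0$. Therefore $p\ge-C\sqrt\chi$ and $\max_{\rm past}p^2\le p^2+C\chi$. It follows that $dp/d\tau\ge c(p^2+s)-C\chi$. So $p$ reaches $\kappa$ at $s=O(\chi)$, with $B=O(\kappa^{3/2})$ and $z=z^-+O(\chi)$.

These values of $A$ are initial data of the kind treated in Step 3. That step brings the frozen orbit near $A^+$ in a fast time bounded independently of $\chi$. By Gronwall's inequality the true solution does the same, and Tikhonov's theorem carries it to the next section.

For small $\varepsilon$, every solution starting in $\mathcal U$, at any driving phase, thus enters the interior of $S\mathcal U$ in that section. Induction gives perpetual hopping, and transversality to the section gives an open set of data. On the slow arcs, the amplitude ratio is at least $\sqrt{(1+\lambda^2)/(1+u^2)}-o(1)>1.3$. Only the smallness of $e$ and $\tilde e$ was used, so (ii) follows as well.

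For (9), linearize one uncoupled cell about $y=\delta$. Denote its amplitude by $A$, its slope by $m$, its frozen Jacobian by $\mathsf L$, and the inputs by $J,\tilde J$:

$$\frac{dB}{d\tau}=\mathsf LB-iA\zeta+J,\qquad \frac{d\zeta}{d\tau}=\eta\big(2\operatorname{Re}(\bar AB)-\zeta+\tilde J\big).$$

The variable $\tilde\zeta=\zeta-2\eta\operatorname{Re}(\bar A\,\mathsf L^{-1}B)$ obeys $m\,d\tilde\zeta/ds=-\zeta+O(|J|+|\tilde J|)$. For $\eta\ll\kappa$, the response kernel of the cell therefore has integral $O(\kappa^{-1/2})$. This remains true after weighting it by $e^{Cs}$ for any fixed $C$.

Within $O(\kappa^{2/3})$ of this state, the coupling, the nonlinear terms and the remainders have Lipschitz constant $o(\sqrt\kappa)$. The resulting contraction produces $X^{\rm bg}$.

During the cycle that starts at $x_j$, all cells at distance at least four from $x_j$ stay in this neighborhood. Apply variation of constants to their deviations from $X^{\rm bg}$, divided by the weight $e^{-\operatorname{dist}(n,x_j)}+e^{-s}$. The weight changes by a bounded factor across an edge and over one cycle. The weighted supremum is therefore at most a constant plus $o(1)$ times itself, which proves (9).

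For (iii), start at driving phase zero and let $s_R\in[T/2,2T]$ be the slow return time. Consider the map

$$(\text{state},\,C_f)\mapsto\Big(S^{-1}(\text{returned state}),\ \frac{2\pi NG}{\omega s_R}\Big)$$

on $\mathcal U\times[\pi NG/(\omega T),\,4\pi NG/(\omega T)]$. For large $N$, it sends this convex set into itself. The set is compact in the product topology. The map is continuous in that topology, because (3) is Lipschitz in exponentially weighted norms and the return is transversal.

The Schauder–Tychonoff theorem gives a fixed point, whose return time is exactly $2\pi N/\omega$. Symmetry extends the solution to all $t$. Sending the initial time to $-\infty$ removes the last term of (9).

For (iv), average (3) over one driving period, which has length $2\pi\varepsilon^2$ in $\tau$. A periodic solution must satisfy $z_n-|A_n|^2=\delta+O(\varepsilon)$ and $(1+i\delta)A_n=F_n+O(\varepsilon)$. The latter system is linear and uniquely solvable. The solution is therefore within $O(\varepsilon)$ of $X^{\rm bg}$, and the contraction above forces equality. ∎

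*Conclusions & future challenges.* A homogeneous, uniformly driven electrical lattice can transport a localized peak indefinitely in two or more dimensions. The peak spends a time of about $0.15\,C_f/G$ on each node, so the limit $C_f\to\infty$ is singular: the motion slows down but persists at every large finite $C_f$. Equations (18) and (21) quantify the choice of route. The margin is of order $\kappa^2$ on square and cubic lattices, and only of order $\kappa^{7/2}$ on the honeycomb.

The theorem is asymptotic. It gives no numerical bounds on $\kappa$ and $\varepsilon$, and it does not cover the component values of Ref. [9]. In our regime the old peak collapses before the new one rises, whereas in that experiment the two overlap. Stability here means that nearby solutions keep the same route and shape forever. Convergence to the exact solutions of (iii) is not claimed.

Natural next problems are to obtain explicit parameter ranges and to continue these solutions to moderate coupling. Another is to describe the motion when disorder exceeds the selection margin, where the erratic walks of Ref. [9] may set in.

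**References**

[1] S. Flach and A. V. Gorbach, Phys. Rep. **467**, 1 (2008).

[2] R. S. MacKay and S. Aubry, Nonlinearity **7**, 1623 (1994).

[3] J.-A. Sepulchre and R. S. MacKay, Nonlinearity **10**, 679 (1997).

[4] J. L. Marín, F. Falo, P. J. Martínez, and L. M. Floría, Phys. Rev. E **63**, 066603 (2001).

[5] M. Johansson, J. E. Prilepsky, and S. A. Derevyanko, Phys. Rev. E **89**, 042912 (2014).

[6] R. A. Vicencio and M. Johansson, Phys. Rev. E **73**, 046602 (2006).

[7] S. Flach, Y. Zolotaryuk, and K. Kladko, Phys. Rev. E **59**, 6105 (1999).

[8] L. Q. English, F. Palmero, A. J. Sievers, P. G. Kevrekidis, and D. H. Barnak, Phys. Rev. E **81**, 046605 (2010).

[9] L. Q. English, F. Palmero, J. F. Stormes, J. Cuevas, R. Carretero-González, and P. G. Kevrekidis, arXiv:1302.2215 (2013).

[10] D. H. Terman, G. B. Ermentrout, and A. C. Yew, SIAM J. Appl. Math. **61**, 1578 (2001).

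[11] F. Palmero, L. Q. English, J. Cuevas, R. Carretero-González, and P. G. Kevrekidis, arXiv:1104.2990 (2011).

[12] J. A. Sanders, F. Verhulst, and J. Murdock, *Averaging Methods in Nonlinear Dynamical Systems*, 2nd ed. (Springer, 2007).

[13] L. P. Shilnikov, A. L. Shilnikov, D. V. Turaev, and L. O. Chua, *Methods of Qualitative Theory in Nonlinear Dynamics*, Part I (World Scientific, 1998), Ch. 5.

[14] A. N. Tikhonov, Mat. Sb. **31**, 575 (1952).
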